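\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{proposition}[dfn]{Proposition}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{remark}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tp}{Tp}

\begin{document}
\title{Smooth rigidity of quantized function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a simply connected compact simple Lie group. The $C^*$-algebra
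$C(K_q)$ is known to be the same for all $q\in(0,1)$. We prove that in rank at
least two its smooth structure is rigid. Every $*$-isomorphism
$C^\infty(K_q)\to C^\infty(L_p)$ forces $K\cong L$ and $p=q$, and is, up to an
inner automorphism, composed of torus translations, diagram automorphisms and
transposition. Thus $C(K_q)$ carries a continuum of distinct smooth structures,
each with a compact Lie group of outer automorphisms. The proof needs only
slightly more than one derivative. We also show that the coproducts of
$SU_q(2)$ for two different values of $q\in(-1,1)$, the crystal value $q=0$
included, are never conjugate by a unitary in the $C^*$-tensor product.
\end{abstract}
{\bf AMS Subject Classification No.:} 46L67, 20G42, 46L87, 46L40

\section{Introduction}
Woronowicz observed in \cite{Wor} that the $C^*$-algebra $C(SU_q(2))$ does not
depend on $q\in(-1,1)$. His isomorphisms are very well behaved: the generators
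for a given $q$ are geometrically convergent series in the generators for
$q=0$. Passing to $q=0$ is therefore useful in differential geometry as well as
in topology, as one sees in the local index computation of Connes \cite{Con}
and in the work of Chakraborty \& Pal \cite{CP}. With such applications in
view, Giri \& Pal (\cite{GP}, \cite{GP2}) constructed the $q=0$ limit, or
crystallization, of $C(SU_q(n+1))$. Matassa \& Yuncken \cite{MY} constructed it
for all compact semisimple groups $K$, and Sims \& Yuncken \cite{SY} described
the underlying groupoid.

The topological half of the rank one picture persists in higher rank. Extending
the result of Nagy \cite{Nag} for $SU(3)$, Giselsson \cite{Gis} proved that
$C(K_q)$ is independent of $q\in(0,1)$, and for $SU(3)$ he included $q=0$ in
\cite{Gis2}. His isomorphisms come from a lifting argument and are not
explicit. To transport geometry along them, one needs to know whether they can
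be chosen differentiable. More generally, one would like to know all the
diffeomorphisms between the quantum spaces $K_q$.

We answer these questions for all simple $K$ of rank at least two and $0<q<1$.
Call an element of $C(K_q)$ smooth if its distance from the polynomials of
degree $n$ decreases rapidly in $n$. For $q=1$ this is ordinary smoothness. Our
main result, Theorem~\ref{thm:main}, implies the following.
\begin{quote}
A $*$-isomorphism $C^\infty(K_q)\to C^\infty(L_p)$ exists only if $K\cong L$
and $p=q$. Every $*$-automorphism of $C^\infty(K_q)$ is uniquely the product of
an inner automorphism and an element of the compact Lie group generated by torus
translations, diagram automorphisms and transposition.
\end{quote}
So in higher rank no smooth change of variables alters $q$, and every
diffeomorphism is algebraic up to an inner one. The theorem in fact applies to
all $C^*$-isomorphisms whose approximation errors are summable, a condition that
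classically holds in the class $C^{1+\epsilon}$.

Our second result concerns the coproduct. Szyma\'nski \cite{Szy} found unitary
operators $\Omega_q$ with $\Delta_q=\Omega_q\Delta_0(\cdot)\Omega_q^*$ on
$C(SU_q(2))\cong C(SU_0(2))$. Theorem~\ref{thm:twist} says that no such unitary
lies in the $C^*$-tensor product, however the two algebras are identified. The
same holds for any two values of $q$, and for $0<q<1$ in any rank.

In Section~2 we obtain, by a limiting procedure, commuting isometries
$v_\lambda\in C(K_q)$ indexed by the dominant weights. We prove that they
satisfy an analogue of the Hartogs extension theorem. In Section~3 we state the
main theorem, give its applications and treat the coproduct. Section~4 contains
the proof of the main theorem. There an isomorphism $\phi$ is studied through
the wave operator $\lim\phi(v_\rho)^{*n}v_\rho^n$. The Hartogs property reduces
the unitarity of this operator to a functional equation on the maximal torus,
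and this equation is rigid as soon as the Dynkin diagram has an edge.

The convergence proof for the wave operator is Cook's method from scattering
theory \cite{RS}. The closest earlier results in spirit are Elliott's
determination of the diffeomorphisms of Diophantine noncommutative tori
\cite{Ell} and, on the purely algebraic side, Yakimov's determination of the
automorphisms of quantum matrices \cite{Yak}. We use neither of them.

\section{Smooth functions on $K_q$}
\subsection{The quantum group $K_q$}
We use the conventions of \cite{NT}. Let $K$ be a simply connected compact
simple Lie group with maximal torus $T$, simple roots $\alpha_i$, simple
reflections $s_i$ and fundamental weights $\varpi_i$, $i\in I$. Let $P_+$ be
the set of dominant weights. We write $\lambda=\sum\lambda_i\varpi_i$ and
\[
\rho=\sum\varpi_i,\qquad \rho^{(i)}=\rho-\varpi_i,\qquad
m_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle .
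\]
Thus $s_i\alpha_j^\vee=\alpha_j^\vee+m_{ij}\alpha_i^\vee$. Weights are viewed
as characters of $T$, and coroots as homomorphisms from the circle $\bT$ to
$T$. The coordinates $t_i=\varpi_i(t)$ identify $T$ with $\bT^I$. Short roots
have square length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Unless stated
otherwise, $0<q<1$.

The coproduct of $U_q(\mathfrak g)$ sends $E_i$ to $E_i\otimes1+K_i\otimes E_i$
and $F_i$ to $F_i\otimes K_i^{-1}+1\otimes F_i$. Let $V_\lambda$ be the
irreducible unitary module with highest weight unit vector $\xi_\lambda$. The
matrix coefficients $C^\lambda_{\xi,\eta}=(\,\cdot\,\eta,\xi)$ span a Hopf
$*$-algebra $\cO$, with enveloping $C^*$-algebra $C(K_q)$. For $SU_q(2)$ the
fundamental matrix is
$\left(\begin{smallmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{smallmatrix}\right)$.
Let $S$ be the right shift and $N$ the number operator on $\ell^2(\bN)$, and let
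$\sT=C^*(S)$. We also write $\alpha$ and $\gamma$ for the images of the
generators in the representation
\begin{equation}\label{eq:su2}
\alpha\mapsto S^*\sqrt{1-q^{2N}},\qquad \gamma\mapsto q^N .
\end{equation}
Composing it with the restriction map $r_i:C(K_q)\to C(SU_{q_i}(2))$ gives a
representation $\pi_i$. Each $t\in T$ gives a character $\chi_t$, and $x|_T$
denotes the function $t\mapsto\chi_t(x)$. Put
$\pi*\pi'=(\pi\otimes\pi')\Delta$. For a reduced word $w=s_{i_1}\cdots s_{i_k}$
let $\pi_{w,t}=\pi_{i_1}*\cdots*\pi_{i_k}*\chi_t$, and let $[w,t]$ be its class.
One checks from (\ref{eq:su2}) that $\chi_t*\pi_i\cong\pi_i*\chi_{s_i(t)}$.

We will use the following known facts.
\begin{enumerate}
\item[(F1)] The classes $[w,t]$ are distinct and form the spectrum of $C(K_q)$
(Soibelman; Theorem~6.2.7, \cite{KS}). If $0\ne\xi\in V_\lambda$ has weight
$w\lambda$, then $\pi_{w,t}(C^\lambda_{\xi,\xi_\lambda})\neq0$ (Lemma~2.3,
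\cite{NT}).
\item[(F2)] The ideals $J_m=\bigcap_{\ell(w)=m,\,t\in T}\ker\pi_{w,t}$ decrease,
and the $\pi_{w,t}$ identify $J_{m-1}/J_m$ with
$\bigoplus_{\ell(w)=m}C(T)\otimes\mathcal K(\ell^2(\bN^m))$, where
$J_{-1}=C(K_q)$ (Theorem~3.1, \cite{NT}).
\item[(F3)] The products $C^\lambda_{\xi,\xi_\lambda}(C^\mu_{\eta,\xi_\mu})^*$
span $\cO$ (Proposition~9.2.2, \cite{Jos}).
\end{enumerate}

A \emph{specialization} of a point of the spectrum is a point in its closure.
The \emph{height} of a point is the greatest length of a chain of proper
specializations starting from it. We call $\{[w,t]:t\in T\}$ the \emph{stratum}
of $w$.

\begin{lemma}\label{lem:spec}
The height of $[w,t]$ is $\ell(w)$. The connected components of the set of
points of a given height are the strata, each homeomorphic to $T$. The proper
specializations of $[s_i,t]$ are the characters in $\alpha_i^\vee(\bT)t$. For
$i\ne j$, the specializations of $[s_is_j,t]$ of height one are
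\[
[s_i,\alpha_j^\vee(z)t]\quad\text{and}\quad[s_j,(s_j\alpha_i^\vee)(z)t],
\qquad z\in\bT .
\]
\end{lemma}
\prf
The image of $\pi_{w,t}$ lies in $\sT^{\otimes\ell(w)}$. Composing with an
irreducible representation of this algebra replaces some of the factors $\pi_i$
by characters $\chi_{\alpha_i^\vee(z)}$. Since pure states extend, the
specializations of $[w,t]$ are the irreducible subrepresentations of the
representations so obtained. This gives the two lists, and shows that the height
is at least $\ell(w)$. By (F2), a proper specialization lowers the length, and
the strata are as stated.
\qed

We next describe three kinds of automorphisms of $C(K_q)$. The
\emph{translations} are the maps $\theta_{a,b}=\chi_a*\mathrm{id}*\chi_b$ for
$a,b\in T$. They satisfy
\begin{equation}\label{eq:transl}
\chi_t\circ\theta_{a,b}=\chi_{abt},\qquad
\pi_{s_i,t}\circ\theta_{a,b}\cong\pi_{s_i,s_i(a)bt}.
\end{equation}
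The symmetries of the Dynkin diagram give \emph{diagram automorphisms}.

For the third kind, take the linear antiautomorphism of $U_q(\mathfrak g)$ that
agrees with $*$ on the generators. It preserves the coproduct. Its dual $\tau_0$
is therefore multiplicative and reverses the coproduct of $\cO$, and
$\tau_0(C_{\xi,\eta})=C_{\eta,\xi}$ for real vectors $\xi,\eta$. If $\kappa$ is
the antipode, then $C_{\xi,\eta}^*=\kappa(C_{\eta,\xi})$, which gives
$\tau_0(x)^*=\kappa^2\tau_0(x^*)$. Now $\kappa^2$ multiplies coefficients of
weight vectors by positive numbers. Its positive square root $\sigma$ is an
automorphism with $\sigma(x)^*=\sigma^{-1}(x^*)$. Hence $\tau=\sigma\tau_0$ is
an involutive $*$-automorphism, which we call \emph{transposition}. For
$SU_q(2)$ it fixes $\alpha$ and sends $\gamma$ to $-\gamma^*$. It follows that
\begin{equation}\label{eq:transp}
\chi_t\circ\tau=\chi_t,\qquad
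\pi_{s_i,t}\circ\tau\cong\pi_{s_i,\alpha_i^\vee(-1)s_i(t)} .
\end{equation}

Let $\Gamma$ be the group generated by all these automorphisms. We have
$\tau\theta_{a,b}\tau=\theta_{b,a}$, and $\theta_{a,a^{-1}}$ is the identity for
$a$ in the centre $Z(K)$. By (\ref{eq:transl}) and (\ref{eq:transp}), $\Gamma$
acts faithfully on the spectrum, and
\[
\Gamma\cong\bigl((T\times T)/Z(K)\bigr)\rtimes
\bigl(\mathbb Z/2\times\mathrm{Aut}(\text{Dynkin diagram})\bigr).
\]

\subsection{The limiting isometries}
Put $c_\lambda=C^\lambda_{\xi_\lambda,\xi_\lambda}$ and $c_i=c_{\varpi_i}$.
These are contractions with $c_\lambda c_\mu=c_{\lambda+\mu}$ and
$c_\lambda|_T=\lambda$. For $SU(n+1)$ the $c_i$ are the leading principal
quantum minors, whose limits in \cite{GP} are $z_{1,1}\cdots z_{i,i}$. Let
$\eta_i$ be the unit vector in the direction of $F_i\xi_{\varpi_i}$, and put
\[
a_i=C^{\varpi_i}_{\eta_i,\xi_{\varpi_i}},\qquad
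a_i'=C^{\varpi_i}_{\xi_{\varpi_i},\eta_i}.
\]
Then $r_i(a_i)=\gamma$ and $r_i(a_i')=-q_i\gamma^*$. Let $\xi\in V_\lambda$ have
weight $\lambda-\beta$. Evaluating on monomials in the $F_i$, respectively the
$E_i$, gives the standard relations
\begin{equation}\label{eq:qcomm}
c_\mu f=q^{(\mu,\beta)}fc_\mu\qquad\text{for }
f=C^\lambda_{\xi,\xi_\lambda}\text{ and }f=C^\lambda_{\xi_\lambda,\xi}.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $x\in C(K_q)$.
\begin{enumerate}
\item If $x|_T=0$, then $\|xc_\rho^{*n}\|\to0$. If in addition $x\in\cO$, then
$\|xc_\rho^{*n}\|=O(q^n)$.
\item If $\pi_{s_i,t}(x)=0$ for all $t$, then $\|xc_{\rho^{(i)}}^{*n}\|\to0$.
\end{enumerate}
\end{lemma}
\prf
Fix $\mu\in P_+$ and grade $\cO$ by
$\deg C_{\xi,\eta}=(\mu,\wt\xi-\wt\eta)$. By (F3), an element $x$ of positive
degree is a sum of terms $yf^*$ with $f$ as in (\ref{eq:qcomm}) and
$(\mu,\beta)\geq1$. Since
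$f^*c_\mu^{*n}=q^{n(\mu,\beta)}c_\mu^{*n}f^*$, we get $\|xc_\mu^{*n}\|=O(q^n)$.
The same holds in negative degree, because $\tau$ fixes $c_\mu$ and reverses
degrees. So the estimate holds on the left ideal $\mathcal N_\mu$ generated by
the homogeneous elements of nonzero degree.

This ideal is two-sided: if $\deg x\neq0$ and $y$ is homogeneous, then $y$ or
$xy$ has nonzero degree. By (F1), $\pi_{w,t}$ can vanish on $\mathcal N_\mu$
only if $w\mu=\mu$. Hence, in either case of the lemma, $x$ lies in the closure
of $\mathcal N_\mu$ for the relevant $\mu$, and $\|xc_\mu^{*n}\|\to0$.

Finally, unitarity gives $c_\lambda c_\lambda^*\equiv1$ modulo
$\mathcal N_\rho$. So by (F3) the quotient $\cO/\mathcal N_\rho$ is spanned by
the classes of the $c_\lambda c_\nu^*$, and these depend only on $\lambda-\nu$.
They restrict to distinct characters of $T$. Thus every $x\in\cO$ with $x|_T=0$
lies in $\mathcal N_\rho$.
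\qed

The next lemma is the inductive step for the proposition that follows it.

\begin{lemma}\label{lem:step}
Let $s,b$ be contractions on a Hilbert space $M$ such that $bs=qsb$ and
$\|s^n\eta\|\geq\delta\|\eta\|$ for all $n$ and $\eta$, where $\delta>0$. Then
all powers of $Z=\alpha^*\otimes s-q\gamma\otimes b$ on $\ell^2(\bN)\otimes M$
are bounded below by a positive constant depending only on $\delta$ and $q$.
\end{lemma}
\prf
The strong limit $G=\lim s^{*n}s^n$ satisfies $G\ge\delta^2$ and $s^*Gs=G$. So
$G^{-1}s^*G$ is a left inverse of $s$ whose powers have norm at most
$\delta^{-2}$. The operator $(\alpha\alpha^*)^{-1}\alpha$ is a left inverse of
$\alpha^*$. It is a weighted left shift, and it is power bounded because
$\prod_{n\ge1}(1-q^{2n})>0$. The tensor product $L$ of the two is a power bounded
left inverse of $X=\alpha^*\otimes s$.

Put $Y=-q\gamma\otimes b$. Since $YX=q^2XY$, we have
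\[
L^nZ^n=1+\sum_{k=1}^n\binom{n}{k}_{q^2}L^kY^k ,
\]
where the Gaussian binomial coefficients are bounded in terms of $q$. The $k$th
term maps $e_m\otimes M$ into $e_{m-k}\otimes M$ with norm at most
$Cq^{k(m+1)}$. Hence $L^nZ^n=1+\sum_mR_m$, where $R_m$ is supported on
$e_m\otimes M$, has range in $\bigoplus_{l<m}e_l\otimes M$, and has norm at most
$C'q^m$. The constants depend only on $\delta$ and $q$. As $R_mR_l=0$ for
$m\geq l$, the Neumann series converges and
$\|(L^nZ^n)^{-1}\|\leq\prod_m(1+C'q^m)$.
\qed

\begin{proposition}\label{prop:coprime}
There is a $\delta>0$ such that in every irreducible representation of $C(K_q)$,
on a space $\cH$, and for all $\eta\in\cH$ and $\lambda,\mu\in P_+$,
\begin{align}
\|c_\lambda^*\eta\|&\geq\delta\|\eta\|,\label{eq:below}\\
\dist(c_\lambda^*\eta,c_\mu^*\cH)&\geq\delta\dist(\eta,c_\mu^*\cH)
\quad\text{if }\lambda_j\mu_j=0\text{ for all }j.\label{eq:coprime}
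\end{align}
\end{proposition}
\prf
We first note that, given (\ref{eq:below}), the inequality (\ref{eq:coprime})
for $(\lambda,\mu)$ implies the one for $(\mu,\lambda)$ with constant
$\delta^2/2$. Indeed, let $\|c_\mu^*\zeta-c_\lambda^*\eta\|=\epsilon$. Then
$\|\eta-c_\mu^*\xi\|\leq\epsilon/\delta$ for some $\xi$. So
$\|c_\mu^*(\zeta-c_\lambda^*\xi)\|\leq2\epsilon/\delta$, and
$\|\zeta-c_\lambda^*\xi\|\leq2\epsilon/\delta^2$.

We now use induction on $\ell(w)$. The case of characters is trivial. Let
$\pi=\pi_i*\pi'$, with $\pi'$ acting on $\cH'$. Then
\[
\pi(c_i^*)=\alpha^*\otimes\pi'(c_i^*)-q_i\gamma\otimes\pi'(a_i^*),\qquad
\pi(c_j^*)=1\otimes\pi'(c_j^*)\quad(j\neq i).
\]
By (\ref{eq:qcomm}), $a_i^*c_i^*=q_ic_i^*a_i^*$, and $a_i^*$ commutes with
$c_j^*$ for $j\neq i$. Lemma~\ref{lem:step} with $M=\cH'$ gives
(\ref{eq:below}).

In (\ref{eq:coprime}) we may assume $\mu_i=0$, by the first paragraph. Then
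$\cH/c_\mu^*\cH=\ell^2(\bN)\otimes M$ with $M=\cH'/c_\mu^*\cH'$. The operators
$a_i^*$ and $c_j^*$ descend to $M$. By induction, the $c_\nu^*$ with support
disjoint from that of $\mu$ are uniformly bounded below on $M$. Apply
Lemma~\ref{lem:step} to this $M$.
\qed

By Lemma~\ref{lem:decay} applied to $c_\lambda c_\lambda^*-1$, the limit
\[
D=\lim_{n\to\infty}c_\rho^nc_\rho^{*n}
\]
exists in norm, with error $O(q^n)$, and satisfies $c_\lambda Dc_\lambda^*=D$.
We have $D|_T=1$, and $D\geq\delta^2$ by (\ref{eq:below}). Therefore
\begin{equation}\label{eq:v}
v_\lambda=D^{1/2}c_\lambda^*D^{-1/2},\qquad\lambda\in P_+,
\end{equation}
are isometries in $C(K_q)$, with $v_\lambda v_\mu=v_{\lambda+\mu}$ and
$v_\lambda|_T=\bar\lambda$. We write $v_i=v_{\varpi_i}$. By similarity,
Proposition~\ref{prop:coprime} and the two convergence statements of
Lemma~\ref{lem:decay} hold with $v_\lambda$ in place of $c_\lambda^*$.

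Commuting isometries on a space $\cH$ have a minimal extension to commuting
unitaries $\tilde v_\lambda$ on a space $\tilde\cH$, in which
$\bigcup_n\tilde v_\rho^{-n}\cH$ is dense (Section~I.6, \cite{SF}). Let
$\cH^{(i)}$ be the closure of $\bigcup_n\tilde v_{\rho^{(i)}}^{-n}\cH$. For the
Hardy space of a polydisc, this is the space of functions that are holomorphic
in the $i$th variable. The following is the Hartogs property mentioned in the
introduction.

\begin{proposition}\label{prop:hartogs}
In every irreducible representation of $C(K_q)$ one has
$\bigcap_{i\in I}\cH^{(i)}=\cH$.
\end{proposition}
\prf
Let $\zeta$ lie in the intersection and let $\epsilon>0$. Choose $n$ and
$\eta\in\cH$ with $\|\tilde v_\rho^n\zeta-\eta\|<\epsilon$. Then
$\dist(\eta,\tilde v_i^n\cH^{(i)})<\epsilon$, so
$\dist(v_{\rho^{(i)}}^m\eta,v_i^n\cH)<\epsilon$ for large $m$. By
(\ref{eq:coprime}), $\dist(\eta,v_i^n\cH)<\epsilon/\delta$ for each $i$.

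Suppose that $\lambda$ and $\mu$ have disjoint supports, that
$\|\eta-v_\lambda\eta'\|\leq\epsilon_1$, and that
$\dist(\eta,v_\mu\cH)\leq\epsilon_2$. Then
$\dist(\eta',v_\mu\cH)\leq(\epsilon_1+\epsilon_2)/\delta$ by (\ref{eq:coprime}),
and so
\[
\dist(\eta,v_{\lambda+\mu}\cH)\leq\epsilon_1+(\epsilon_1+\epsilon_2)/\delta .
\]
Using this $|I|-1$ times, we get $\dist(\eta,v_\rho^n\cH)\leq C\epsilon$ with
$C$ independent of $n$. Hence $\dist(\zeta,\cH)\leq(C+1)\epsilon$.
\qed

\subsection{The algebra $C^\infty(K_q)$}
Let $V=\bigoplus_iV_{\varpi_i}$, and let $\cO_n$ be the span of the products of
at most $n$ matrix coefficients of $V$. These spaces are finite dimensional,
self-adjoint and $\Gamma$-invariant, and their union is $\cO$.

\begin{dfn}\rm
For $x\in C(K_q)$ put $d_n(x)=\dist(x,\cO_n)$. We say that $x$ is \emph{smooth}
if $d_n(x)=O(n^{-k})$ for every $k$, and \emph{regular} if
$\sum_nd_n(x)<\infty$. The set of smooth elements is denoted by
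$C^\infty(K_q)$.
\end{dfn}

Both classes are $*$-algebras, since $\cO_n\cO_n\subseteq\cO_{2n}$. For $q=1$,
the theorems of Jackson and Bernstein say that the smooth elements are the
$C^\infty$ functions, and that $C^{1+\epsilon}$ functions are regular.

\begin{lemma}\label{lem:sqrt}
If $x$ is smooth, positive and invertible, then $x^{\pm1/2}$ are smooth. In
particular $D^{\pm1/2}$ and all $v_\lambda$ are smooth.
\end{lemma}
\prf
Take self-adjoint $x_n\in\cO_n$ with $\|x-x_n\|=d_n(x)$. Take polynomials $P_n$
of degree $n$ that converge geometrically to $t^{\pm1/2}$ on a neighbourhood of
the spectrum of $x$. By Cauchy's formula,
$\|x^{\pm1/2}-x_n^{\pm1/2}\|=O(d_n(x))$. So $P_n(x_n)\in\cO_{n^2}$ converges
rapidly to $x^{\pm1/2}$. The element $D$ is smooth by its construction.
\qed

\begin{proposition}\label{prop:cook}
Let $x|_T=0$. If $x$ is regular, then $\sum_n\|xv_\rho^n\|<\infty$. If $x$ is
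smooth, then $\|xv_\rho^n\|$ decreases rapidly.
\end{proposition}
\prf
Replacing $x$ by $xD^{1/2}$, we may work with $c_\rho^*$ instead of $v_\rho$.
Let $u_{\xi,\eta}$ be the coefficients of $V$ in an orthonormal weight basis,
and let the integer $m$ bound the absolute values of the coordinates of the
weights of $V$. The element
$u_{\xi,\eta}c_{m\rho}^*-\delta_{\xi,\eta}c_{m\rho-\wt\xi}^*$ vanishes on $T$.
So by Lemma~\ref{lem:decay},
\[
\|u_{\xi,\eta}c_\nu^*-\delta_{\xi,\eta}c_{\nu-\wt\xi}^*\|\leq Cq^l
\qquad\text{if }\nu_i\geq l\geq m\text{ for all }i.
\]
Let $y$ be a word of length at most $k$ in the $u_{\xi,\eta}$, and let
$n\geq mk$. Applying the estimate letter by letter, we get
\[
\Bigl\|yc_\rho^{*n}-\sum_\nu\hat y(\nu)c^*_{n\rho-\nu}\Bigr\|\leq kCq^{n-mk},
\]
where $\hat y(\nu)$ are the Fourier coefficients of $y|_T$.

An arbitrary $y\in\cO_k$ is a combination of such words whose coefficients have
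absolute sum at most $C_1^k\|y\|$. To see this, expand $y$ in the matrix
coefficients of the modules $V_\lambda\subseteq V^{\otimes l}$, $l\le k$. Their
weights are $O(k)$, so the orthogonality relations for the Haar state bound the
coefficients by $\|y\|$ times an exponential in $k$. Then use isometric
embeddings $V_\lambda\to V^{\otimes l}$. The number of terms is also at most
exponential in $k$.

The $v_\lambda$ extend to commuting unitaries, so
$\|\sum\hat y(\nu)v_{n\rho-\nu}\|\leq\|y|_T\|$. Hence
\[
\|yc_\rho^{*n}\|\leq C_2\|y|_T\|+C_2^{k+1}q^n\|y\|,\qquad y\in\cO_k,\ n\geq mk.
\]
Let $y$ be a best approximation to $x$ in $\cO_k$, where
$k=\lfloor\epsilon n\rfloor$ for a small fixed $\epsilon>0$. Then
$\|xc_\rho^{*n}\|\leq(1+C_2)d_k(x)+O(q^{n/2})$, and both claims follow.
\qed

\section{Rigidity}
\subsection{Regular isomorphisms}
We call a $*$-isomorphism $\phi:C(K_q)\to C(L_p)$ \emph{regular} if $\phi$ and
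$\phi^{-1}$ send smooth elements to regular elements. The following is the main
result. Its proof occupies Section~4.

\begin{theorem}\label{thm:main}
Let $K$ and $L$ be simply connected compact simple Lie groups, with $K$ of rank
at least two, and let $p,q\in(0,1)$. Let $\phi:C(K_q)\to C(L_p)$ be a regular
$*$-isomorphism. Then $K\cong L$ and $p=q$. After identifying $L$ with $K$, one
has
\[
\phi=\Ad(u)\circ\theta
\]
for a unitary $u\in C(K_q)$ and a unique $\theta\in\Gamma$. If $\phi$ maps
$C^\infty(K_q)$ onto itself, then $u\in C^\infty(K_q)$.
\end{theorem}

\subsection{Applications}
\begin{corollary}\label{cor:out}
Let $K,L,p,q$ be as above. The $*$-algebras $C^\infty(K_q)$ and $C^\infty(L_p)$
are isomorphic if and only if $K\cong L$ and $p=q$. The group of
$*$-automorphisms of $C^\infty(K_q)$ is
\[
\mathrm{Inn}(C^\infty(K_q))\rtimes\Gamma .
\]
In particular, the outer automorphism group is a compact Lie group of dimension
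$2\operatorname{rank}K$.
\end{corollary}
\prf
If $x$ is smooth and $\|x\|<1$, then $1-x^*x$ has a smooth self-adjoint square
root by Lemma~\ref{lem:sqrt}. So a $*$-isomorphism of the smooth algebras is
isometric, and it extends to a regular isomorphism. Now apply
Theorem~\ref{thm:main}.
\qed

Combining this with the $q$-independence of $C(K_q)$ proved in \cite{Gis}, we
get the following.

\begin{corollary}
If $K$ has rank at least two, then the algebras $C^\infty(K_q)$, $0<q<1$, are
pairwise non-isomorphic dense $*$-subalgebras of a single $C^*$-algebra. For
$p\neq q$, none of the isomorphisms $C(K_q)\to C(K_p)$ is regular.
\end{corollary}

\subsection{Twists of the coproduct}
This subsection does not depend on Theorem~\ref{thm:main} and makes no
regularity assumption. Let $A$ and $B$ be unital $C^*$-bialgebras. We say that a
$*$-homomorphism $\phi:A\to B$ \emph{preserves the coproduct up to a twist} if
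\[
(\phi\otimes\phi)\Delta_A=\Ad(\Omega)\circ\Delta_B\circ\phi
\]
for some unitary $\Omega\in B\otimes B$. No cocycle identity is required. For
such a map, $(\pi\phi)*(\pi'\phi)\cong(\pi*\pi')\phi$.

For $SU_q(2)$ we allow $q\in(-1,1)$, with
\[
\Delta_q(\alpha)=\alpha\otimes\alpha-q\gamma^*\otimes\gamma,\qquad
\Delta_q(\gamma)=\gamma\otimes\alpha+\alpha^*\otimes\gamma .
\]
At $q=0$ this is the quantum semigroup $A_1(0)$ of \cite{GP}. The entire
functions
\begin{equation}\label{eq:theta}
\vartheta_k^q(z)=\prod_{l\geq0}(1+q^{2l+|k|+1}z),\qquad k\in\mathbb Z,
\end{equation}
have no zeros in the closed unit disc. They will detect $q$ both here and in
Section~4.

\begin{theorem}\label{thm:twist}
Let $p,q\in(-1,1)$. If a $*$-isomorphism $\phi:C(SU_q(2))\to C(SU_p(2))$
preserves the coproduct up to a twist, then $p=q$.
\end{theorem}
\prf
By \cite{Wor}, the irreducible representations are the characters
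$\chi_z:\alpha\mapsto z$ and the representations $\pi_t^q$, $t\in\bT$, obtained
from (\ref{eq:su2}) by multiplying $\gamma$ by $t$. The latter identify the
common kernel $J$ of the characters with $C(\bT)\otimes\mathcal K$.

The map that $\phi$ induces on characters is a continuous automorphism of $\bT$.
It has degree one, since $\pi_1^p\phi(\alpha)$ has Fredholm index one. So it is
the identity. From $\pi_t*\chi_z\cong\pi_{tz}$ we see that $\phi$ rotates the
circle of the $\pi_t$. After composing with a bialgebra automorphism
$\gamma\mapsto c\gamma$, we may assume that $\pi_t^p\phi\cong\pi_t^q$ for all
$t$. Write $\pi_1^p\phi=\Ad(U)\pi_1^q$ and $\varrho_q=\pi_1^q*\pi_1^q$. Then
\[
\varrho_p\phi=\Ad(X)\varrho_q,\qquad
X=(\pi_1^p\otimes\pi_1^p)(\Omega)^*(U\otimes U),
\]
and $USU^*-S$ is compact.

\emph{Step 1: the representation $\varrho_q$.}
Let $\cH_k$ be the closed span of the $e_a\otimes e_b$ with $a-b=k$. Identify it
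with the Hardy space $H^2$ by $e_a\otimes e_b\mapsto z^{\min(a,b)}$. On $\cH_k$
we have
\begin{equation}\label{eq:bidiag}
\varrho_q(\alpha^*)z^n=w_nz^{n+1}-q^{2n+|k|+1}z^n,\quad
w_n^2=(1-q^{2n+2})(1-q^{2n+2|k|+2}),
\end{equation}
with $w_n>0$. Define
\[
L_kz^n=\prod_{l<n}w_l^{-1}(z+q^{2l+|k|+1}),
\]
so that $L_k\varrho_q(\alpha^*)=zL_k$. Let $w^{(k)}=\prod_lw_l>0$. The $n$th
column of $L_k$ differs by $O(q^{2n})$, uniformly in $k$, from that of the
Toeplitz operator with symbol $\vartheta_k(\bar z)/w^{(k)}$. So $L_k\in\sT$ is
Fredholm of index zero. Its range contains the polynomials, and hence it is
invertible. By the same estimate, as $|k|\to\infty$ the $L_k$ converge in norm to
an invertible diagonal operator.

In particular $\varrho_q(\alpha)^n\to0$ strongly, so $\varrho_q$ is
nondegenerate on $J$. Let $g_q$ be the image under $\varrho_q$ of the central
multiplier $t\otimes1$ of $J$. Since $\phi$ acts trivially on the spectrum of
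$J$, we have $Xg_qX^*=g_p$. Explicitly,
\[
g_q=\sum_{n\ge0}R^n\varrho_q(\gamma)(1-RR^*)R^{*n},
\]
where $R$ is the polar part of $\varrho_q(\alpha^*)$. Thus $g_q$ is a real
operator, and it restricts to unitaries $g_{q,k}:\cH_k\to\cH_{k+1}$.

The operator $L_{k+1}g_{q,k}L_k^{-1}$ commutes with $z$, so it is multiplication
by an invertible $F\in H^\infty$. Unitarity of $g_{q,k}$ gives
\[
F^*(L_{k+1}L_{k+1}^*)^{-1}F=(L_kL_k^*)^{-1}.
\]
Compress by the $n$th power of the shift and let $n\to\infty$. This gives
$|F|=|w^{(k)}\vartheta_{k+1}/w^{(k+1)}\vartheta_k|$ on the circle. As $F$ is
outer and has real coefficients, it equals this quotient up to a sign. It
follows that the $g_{q,k}$ form a relatively compact subset of $\sT$, and that
their symbols are
\[
\pm\Theta_k/\Theta_{k+1},\qquad\text{where }
\Theta_k(z)=\vartheta_k(1/z)/\vartheta_k(z).
\]

\emph{Step 2: an invariant at infinity.}
Let $Q_n$ be the projection onto the span of the $e_a\otimes e_b$ with
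$a,b\geq n$. Let $\mathcal I$ be the $C^*$-algebra of operators $Y$ with
$\|YQ_n\|+\|Q_nY\|\to0$. Its idealizer $\mathcal M$ consists of the operators
$Y$ such that $(1-Q_m)Y$ and $Y(1-Q_m)$ lie in $\mathcal I$ for all $m$. The
norm of $Y$ in $\mathcal M/\mathcal I$ is $\lim\|Q_nYQ_n\|$.

The algebra $\mathcal M$ contains $\sT\otimes\sT$ and $U\otimes U$. By Step~1 it
contains $g_q$ and $g_p$. Since $\mathcal K\otimes1$ and $1\otimes\mathcal K$
lie in $\mathcal I$, the unitary $X$ commutes modulo $\mathcal I$ with
$S\otimes1$ and $1\otimes S$. Therefore the pairs
\[
\bigl(S\otimes S,\;g_q^*(S\otimes1)\bigr)\quad\text{and}\quad
\bigl(S\otimes S,\;g_p^*(S\otimes1)\bigr)
\]
are unitarily equivalent in $\mathcal M/\mathcal I$.

The operators of the first pair preserve each $\cH_k$. Their restrictions form
relatively compact families in $\sT$, with symbols $z$ and
\[
y_k^q=\pm\Theta_{k+1}/\Theta_k\quad(k\geq0),\qquad
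y_k^q=\pm z\,\Theta_{k+1}/\Theta_k\quad(k<0).
\]
For the direct sum of such a family, the norm modulo $\mathcal I$ is the
supremum of the norms of the symbols. So the pair commutes in
$\mathcal M/\mathcal I$, and its joint spectrum in $\bT^2$ is the closure of the
union of the graphs of the $y_k^q$. Taking the closure adds at most the graphs of
$\pm1$ and $\pm z$.

Suppose that $q\neq0$. The graph of $y_0^q$ is covered by the countably many
graphs that occur for $p$, so it meets one of them in an infinite set. By
analytic continuation, $y_0^q$ is one of the functions $y_k^p$, $\pm1$, $\pm z$.
Now $y_0^q$ has a pole at $-q$, while every pole of $y_k^p$ in the punctured
unit disc has the form $-p^n$ with $n\geq1$. Hence $q=p^n$. In particular
$p\neq0$, and by symmetry $p=q^m$ with $m\geq1$. So $p=q$. The case $p\ne0$ is
symmetric.
\qed

\begin{corollary}
Let $K$ and $L$ be simply connected compact simple Lie groups of any rank, and
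let $p,q\in(0,1)$. If an isomorphism $C(K_q)\to C(L_p)$ preserves the coproduct
up to a twist, then $p=q$. There is no such isomorphism from $C(K_q)$ onto a
$C^*$-bialgebra that has $C(SU_0(2))$ as a quotient, for example onto the
crystallization $A_2(0)$ of \cite{GP}.
\end{corollary}
\prf
Let $0\leq r<1$, and let $\psi:C(K_q)\to C(SU_r(2))$ be a surjection that
preserves the coproduct up to a twist. We claim that $r=q_i$ for some $i$.

The characters $\chi_z\psi$ form a subgroup $T'$ of $T$. They are the proper
specializations of $\pi_1^r\psi$. By Lemma~\ref{lem:spec}, $\pi_1^r\psi$ has
class $[s_i,t]$ with $\alpha_i^\vee(\bT)t=T'$, and so
$t\in T'=\alpha_i^\vee(\bT)$. The representations
$\pi_z^r\psi\cong(\pi_1^r\psi)*(\chi_z\psi)$ then run through all $[s_i,t']$ with
$t'\in T'$. Thus $\ker\psi=\ker r_i$, and Theorem~\ref{thm:twist} proves the
claim.

The second statement is now clear. For the first, compose with the restriction
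map of a short simple root of $L$. This gives $p=q_i\leq q$. By symmetry,
$q\leq p$.
\qed

\section{Proof of Theorem~\ref{thm:main}}
Put $A=C(K_q)$ and $B=C(L_p)$. Elements of $\Gamma$ preserve each $\cO_n$, so we
are free to compose $\phi$ with them. Uniqueness of $\theta$ holds because
$\Gamma$ acts faithfully on the spectrum.

\subsection{The action on the spectrum}
The first step does not use regularity.

\begin{proposition}\label{prop:normal}
One has $K\cong L$. After composing $\phi$ with an element of $\Gamma$, the map
$\pi\mapsto\pi\circ\phi$ sends $[w,t]$ to $[w,t]$ whenever $\ell(w)\leq2$.
\end{proposition}
\prf
By Lemma~\ref{lem:spec}, this map sends strata onto strata and preserves their
lengths. Label the simple roots of $K$ and $L$ so that the stratum of $s_i$ goes
to the stratum of $s_i$. Let $h$ and $g_i$ be the homeomorphisms of $\bT^I$
induced on the strata of $e$ and $s_i$.

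The map $h$ takes the circle $\alpha_i^\vee(\bT)t$ onto
$\alpha_i^\vee(\bT)g_i(t)$. It follows that $h(t)_j=h_j(t_j)$ for homeomorphisms
$h_j$ of $\bT$, and that $g_i(t)_j=h_j(t_j)$ for $j\neq i$. The operator
$\pi_{s_j,t}\phi(c_j)$ has Fredholm index one, so $h_j$ has degree one. Put
$G_i(t)=g_i(t)_i$. As a function of $t_i$, it is a homeomorphism of some degree
$\epsilon_i=\pm1$.

Let $i\neq j$. The number of strata of length two that specialize into the
strata of both $s_i$ and $s_j$ is two if $i,j$ are adjacent, and one otherwise.
So the two diagrams have the same edges. In the stratum of $s_i$, the points
$[s_is_j,t]$ specialize to the cosets of $\alpha_j^\vee(\bT)$, and the points
$[s_js_i,t]$ specialize to the cosets of $(s_i\alpha_j^\vee)(\bT)$. If $i,j$ are
not adjacent, we conclude that $G_i$ does not depend on $t_j$.

Now let $i,j$ be adjacent, and let $m,m'>0$ be the values of $m_{ij}$ for $L$
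and $K$. There are two cases.
\begin{enumerate}
\item The strata of $s_is_j$ and $s_js_i$ are preserved. Then $G_i$ does not
depend on $t_j$, and $G_i(t)h_j(t_j)^{-m'}$ is invariant under
$(t_i,t_j)\mapsto(z^mt_i,zt_j)$. Comparing degrees gives $m\epsilon_i=m'$.
\item They are interchanged. Then $G_i(t)h_j(t_j)^{-m'}$ does not depend on
$t_j$, and $G_i$ is invariant under the same substitution. Now
$m\epsilon_i=-m'$.
\end{enumerate}
In both cases $m=m'$, so $K\cong L$. The sign $\epsilon_i$ determines the case
for every edge at $i$. Since the diagram is connected, all edges are in the same
case. By (\ref{eq:transp}), composing with $\tau$ reverses the signs, so we may
assume that all edges are in case~1.

Then $G_i$ depends only on $t_i$, and for adjacent $i,j$ we have
\[
G_i(z^mt_i)/G_i(t_i)=\bigl(h_j(zt_j)/h_j(t_j)\bigr)^m .
\]
The left side does not involve $t_j$. By continuity, neither does
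$h_j(zt_j)/h_j(t_j)$. This quotient is therefore a character in $z$, and having
degree one it equals $z$. So $h_j$ is a rotation, and then so is $G_i$. This
applies to all $i$ and $j$, because every vertex has a neighbour. By
(\ref{eq:transl}), a translation $\theta_{a,b}$ removes all these rotations:
choose $ab$ to correct $h$, and choose the numbers $\alpha_i(a)$ to correct the
$G_i$.

Finally, a point of the stratum of $s_is_j$ is determined by its
specializations, since $\alpha_j^\vee(\bT)\cap(s_j\alpha_i^\vee)(\bT)$ is
trivial.
\qed

From now on $\phi$ is normalized as in this proposition. In particular
$\phi(x)|_T=x|_T$.

\subsection{Wave operators}
Let $v_\lambda$ denote the isometries (\ref{eq:v}) of $B$, and let
$v_\lambda'\in B$ be the images under $\phi$ of those of $A$. Write $v=v_\rho$
and $v'=v_\rho'$. The element $v-v'$ vanishes on $T$, and both it and
$\phi^{-1}(v-v')$ are regular. By Proposition~\ref{prop:cook}, applied in $B$
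and in $A$, the nonincreasing sequence
\begin{equation}\label{eq:eps}
\varepsilon_n=\max\bigl\{\|(v-v')v^n\|,\ \|(v-v')v'^{\,n}\|\bigr\}
\end{equation}
is summable.

\begin{lemma}\label{lem:wave}
For $x\in B$ the norm limit $\lim_nv'^{*n}xv^n$ exists and depends only on
$f=x|_T$. Denoting it by $W_f$, one has $W_f|_T=f$ and
$v_\lambda'^*W_fv_\mu=W_{\lambda f\bar\mu}$, where $\lambda f\bar\mu$ is the
pointwise product of functions on $T$.
\end{lemma}
\prf
For $x=1$, consecutive terms differ by $v'^{*(n+1)}(v-v')v^n$, so the limit
exists. It therefore exists for $x=v_\lambda'^*v_\mu$. If $x|_T=0$, the limit is
zero by Lemma~\ref{lem:decay}. These two kinds of elements span a dense subspace
of $B$, and the maps $x\mapsto v'^{*n}xv^n$ are contractions.
\qed

Let $|f|=1$, and let $\pi$ be a representation of $B$ on $\cH$. Let $\tilde\cH$
and $\tilde\cH'$ be the spaces of the minimal unitary extensions of
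$(\pi(v_\lambda))$ and $(\pi(v_\lambda'))$. Since
$v_\lambda'^*W_fv_\lambda=W_f$, the formula
\[
(\tilde W_f\tilde v_\lambda^{-1}\xi,\ \tilde v_\lambda'^{-1}\eta)
=(\pi(W_f)\xi,\eta),\qquad\xi,\eta\in\cH,
\]
defines a contraction $\tilde W_f:\tilde\cH\to\tilde\cH'$. It intertwines
$\tilde v_\lambda$ with $\tilde v_\lambda'$, and its compression to $\cH$ is
$\pi(W_f)$. The element $1-W_f^*W_f$ vanishes on $T$, so by
Lemma~\ref{lem:decay},
\[
\|\tilde W_f\xi\|\geq\|\pi(W_fv^n)\xi\|\to\|\xi\|,\qquad\xi\in\cH .
\]
Thus $\tilde W_f$ is isometric. The same argument applies to its adjoint, and
hence $\tilde W_f$ is unitary.

\begin{proposition}\label{prop:reduce}
Suppose that $|f|=1$ and that $\pi_{s_i,t}(W_f)$ is unitary for all $i$ and $t$.
Then $W_f$ is unitary, and $W_fv_\lambda=v_\lambda'W_f$ for all $\lambda$.
\end{proposition}
\prf
Let $\pi$ be irreducible and let $\xi\in\cH$. By the second part of
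Lemma~\ref{lem:decay}, applied to $1-W_f^*W_f$, we have
$\|\pi(W_fv_{\rho^{(i)}}^n)\xi\|\to\|\xi\|$. This says that the distance from
$\tilde v_{\rho^{(i)}}'^{\,n}\tilde W_f\xi$ to $\cH$ tends to zero. So
$\tilde W_f\xi$ lies in each of the spaces $\cH^{(i)}$ formed for the
irreducible representation $\pi\circ\phi$ of $A$. By
Proposition~\ref{prop:hartogs}, $\tilde W_f\xi\in\cH$. By symmetry
$\tilde W_f^*\cH\subseteq\cH$. Therefore $\pi(W_f)$ is the restriction of
$\tilde W_f$, and it is a unitary intertwiner.
\qed

\subsection{The functional equation}
We now find a function $f$ to which Proposition~\ref{prop:reduce} applies.

Let $w$ be $s_i$ or $s_is_j$. Let $X$ be the coset $\alpha_i^\vee(\bT)t$ or
$\alpha_i^\vee(\bT)\alpha_j^\vee(\bT)t$, respectively. Let
$H^2(X)\subseteq L^2(X)$ be the closed span of the functions $\bar\lambda$,
$\lambda\in P_+$. Denote by $P$ the projection onto it, and by $\Tp(\Phi)$ the
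compression to it of multiplication by $\Phi$.

The operator $\pi_{w,t}(c_\lambda)$ equals $\lambda(t)\alpha^{\lambda_i}$ or
$\lambda(t)\alpha^{\lambda_i}\otimes\alpha^{\lambda_j}$. So $\pi_{w,t}(D)$ is
diagonal, and $\pi_{w,t}(v_\lambda)$ equals $\overline{\lambda(t)}S^{\lambda_i}$
or $\overline{\lambda(t)}S^{\lambda_i}\otimes S^{\lambda_j}$. Thus there is a
unitary $U$ onto $H^2(X)$, unique up to a scalar, that carries each
$\pi_{w,t}(v_\lambda)$ to multiplication by $\bar\lambda$. By
Proposition~\ref{prop:normal}, there is such a unitary $U'$ for the $v_\lambda'$
as well. Under these identifications $\tilde W_1$ is a unitary on $L^2(X)$ that
commutes with all multiplication operators. It is therefore multiplication by a
unimodular function $\Phi_{w,t}$, and
\begin{equation}\label{eq:toep}
U'\pi_{w,t}(W_f)U^*=\Tp(\Phi_{w,t}f),\qquad f\in C(T).
\end{equation}
The function $\Phi_{w,t}$ is determined by the class $[w,t]$ up to a constant
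factor.

\begin{lemma}\label{lem:cont}
Locally in $t$, the constant factors can be chosen so that $\Phi_{s_i,t}(y)$ is
jointly continuous in $t$ and $y\in\alpha_i^\vee(\bT)t$.
\end{lemma}
\prf
We work in $\pi_{s_i,t}$, where $v$ and $v'$ are shifts of multiplicity one.
Choose unit vectors $b_0\in\ker v^*$ and $b_0'\in\ker v'^*$ that locally depend
continuously on $t$. The vectors $b_k=v^kb_0$ and $b_m'=v'^{\,m}b_0'$ form two
orthonormal bases. The Fourier coefficient of $\Phi_{s_i,t}$ at $\bar\rho^{\,d}$
is $\lim_n(b_n,b_{n+d}')$.

Put $x=1-v'v^*$. With the convention $b_{-1}=b_{-1}'=0$, we have
\[
x_{m,k}:=(xb_k,b_m')=(b_k,b_m')-(b_{k-1},b_{m-1}').
\]
So the Fourier coefficients of the jointly continuous functions
\[
\Psi_n=\sum_{m,k<n}x_{m,k}\,\bar\rho^{\,m-k}
\]
telescope, and converge to those of $\Phi_{s_i,t}$. By (\ref{eq:eps}), both
$\|xv^n\|$ and $\|x^*v'^{\,n}\|$ are at most $\varepsilon_{n-1}$. Hence the
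truncations of the matrix $(x_{m,k})$ at $2n$ and at $n$ differ by at most
$2\varepsilon_{n-1}$ in norm, and
$|\Psi_{2n}-\Psi_n|\leq4n\varepsilon_{n-1}$. Since $(\varepsilon_n)$ is
nonincreasing and summable, the sequence $\Psi_{2^l}$ converges uniformly in $t$
and $y$.
\qed

\begin{lemma}\label{lem:slice}
Let $i\neq j$. For almost every $z\in\bT$, the function $\Phi_{s_is_j,t}$
restricts to a constant multiple of $\Phi_{s_i,\alpha_j^\vee(z)t}$ on
$\alpha_i^\vee(\bT)\alpha_j^\vee(z)t$, and to a constant multiple of
$\Phi_{s_j,(s_j\alpha_i^\vee)(z)t}$ on $\alpha_j^\vee(\bT)\alpha_i^\vee(z)t$.
\end{lemma}
\prf
For $x\in B$ the operator $\pi_{s_is_j,t}(x)$ lies in $\sT\otimes\sT$. So
$\pi_{s_is_j,t}(v_j^{*n}xv_j^n)$ converges to the Toeplitz operator in the
second variable whose operator valued symbol is
\[
z\mapsto(\pi_i*\chi_{\alpha_j^\vee(z)}*\chi_t)(x).
\]
Take $x=W_f^*W_f$, with $f$ a character of $T$. By (\ref{eq:toep}) for $w=s_i$,
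this symbol is $\Tp(\Phi_z'f)^*\Tp(\Phi_z'f)$, where
$\Phi_z'=\Phi_{s_i,\alpha_j^\vee(z)t}$.

We can also compute the limit from (\ref{eq:toep}) for $w=s_is_j$. The
projections $\tilde v_j^{-n}P\tilde v_j^n$ increase to the Hardy projection in
the first variable alone. So the symbol is $\Tp(\Phi_zf)^*\Tp(\Phi_zf)$, where
$\Phi_z$ is the restriction of $\Phi_{s_is_j,t}$ to the circle in question.

Thus, for almost every $z$, we have $\|P\Phi_zf\xi\|=\|P\Phi_z'f\xi\|$ on this
circle for all characters $f$ and all $\xi\in H^2$. The products $f\xi$ are
dense in $L^2$. Hence $\bar\Phi_zH^2=\bar\Phi_z'H^2$, and $\Phi_z/\Phi_z'$ is
constant. The other variable is treated in the same way, using
$\chi_{\alpha_i^\vee(z)}*\pi_j*\chi_t\cong\pi_{s_j,(s_j\alpha_i^\vee)(z)t}$.
\qed

\begin{proposition}\label{prop:conj}
There is a unitary $u\in B$ such that $v_\lambda'=uv_\lambda u^*$ for all
$\lambda\in P_+$.
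\end{proposition}
\prf
For $\zeta\in\bT$ and $y\in T$, let $t$ be the point obtained from $y$ by
replacing $y_i$ with $\zeta$. Put $\Phi_i(\zeta,y)=\Phi_{s_i,t}(y)$, with the
constant chosen so that the value is $1$ when $y_i=1$. By Lemma~\ref{lem:cont},
$\Phi_i$ is continuous on $\bT\times T$.

For a unimodular function $G$ on $T$, put $\partial_iG=G/(G|_{y_i=1})$. These
operations commute, and $\partial_iG=1$ if and only if $G$ does not depend on
$y_i$. By Lemma~\ref{lem:slice}, on the coset
$\alpha_i^\vee(\bT)\alpha_j^\vee(\bT)t$ the quotient
\[
\Phi_i(t_i,y)\big/\Phi_j\bigl(t_j(y_i/t_i)^{m_{ji}},y\bigr)
\]
is almost everywhere a function of $y_i$ times a function of $y_j$. The quotient
is continuous and $t$ is arbitrary. So for all $i\neq j$ and
$\zeta,\zeta'\in\bT$ we get the following equality of functions of $y$:
\begin{equation}\label{eq:funct}
\partial_i\partial_j\bigl[\Phi_i(\zeta,y)\bigr]
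=\partial_i\partial_j\bigl[\Phi_j(\zeta'y_i^{m_{ji}},y)\bigr].
\end{equation}

We claim that $\Phi_i$ does not depend on $\zeta$. Let
$R=\Phi_i(\zeta,y)/\Phi_i(1,y)$. Then $\partial_iR=R$, and (\ref{eq:funct})
gives $\partial_jR=1$ for all $j\neq i$. So $R=R(\zeta,y_i)$. Choose $j$
adjacent to $i$, and put $m=m_{ij}>0$ and
\[
Q(y)=R(\zeta y_j^m,y_i)/R(y_j^m,y_i).
\]
Then $\partial_iQ=Q$. Equation (\ref{eq:funct}), with $i$ and $j$ interchanged,
gives $\partial_i\partial_jQ=1$. So $Q$ does not depend on $y_j$, that is,
$Q=R(\zeta,y_i)$. This says that $R(\cdot,y_i)$ is a character of $\bT$. It
varies continuously with $y_i$ and is trivial at $y_i=1$. Hence $R=1$, as
claimed.

We may now write $\Phi_i=\Phi_i(y)$, and (\ref{eq:funct}) becomes
$\partial_j\Phi_i=\partial_i\Phi_j$. Order $I$, and put
\[
y^{[i]}=(y_1,\ldots,y_i,1,\ldots,1),\qquad\Phi(y)=\prod_i\Phi_i(y^{[i]}).
\]
Then
\[
\partial_j\Phi(y)=\Phi_j(y^{[j]})\prod_{i>j}
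\frac{\Phi_j(y^{[i]})}{\Phi_j(y^{[i-1]})}=\Phi_j(y).
\]
So $f=\bar\Phi$ is a continuous unimodular function for which every
$\Phi_{s_j,t}f$ is constant. By (\ref{eq:toep}), every $\pi_{s_j,t}(W_f)$ is
unitary. By Proposition~\ref{prop:reduce}, we can take $u=W_f$.
\qed

We replace $\phi$ by $\Ad(u^*)\circ\phi$, so that $\phi$ carries the isometries
$v_\lambda$ of $A$ to those of $B$. Regularity will not be needed again in
proving that $p=q$ and that this new $\phi$ is the identity.

\subsection{Recovering $q$}
\begin{lemma}\label{lem:invariant}
Let $i,j$ be adjacent. In the representation $\pi_{s_is_js_i,t}$ of $C(K_q)$,
let $E=\ker v_i^*\cap\ker v_j^*$. For each nonzero $\xi\in E$, the spectral
measure of $\xi$ for the pair $(\tilde v_i,\tilde v_j)$ has a continuous
positive density on $\bT^2$. As $\xi$ varies, the largest ratio of the maximum
of this density to its minimum is
\[
\prod_{l\geq0}\left(\frac{1+q_i^{2l+1}}{1-q_i^{2l+1}}\right)^2 .
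\]
\end{lemma}
\prf
Changing $t$ only translates the measures, so let $t=1$. With $m=m_{ij}$, the
vector $\eta_i$ is a highest weight vector of weight $m$ for the $j$th copy of
$SU(2)$. This gives
\[
c_j^*=1\otimes\alpha^*\otimes1,\qquad
c_i^*=\alpha^*\otimes1\otimes\alpha^*-q_i\gamma\otimes\alpha^{*m}\otimes\gamma^*,
\]
and the other $c_l$ act as $1$.

Fix $k\in\mathbb Z$. Let $b_{n,n'}=e_a\otimes e_{n'}\otimes e_{a'}$, where
$a-a'=k$ and $\min(a,a')=n$. These vectors span a subspace $\cH_k$ that reduces
$c_i$, $c_j$ and $D$. In it, $\ker c_i\cap\ker c_j=\mathbb Cb_{0,0}$. Give
$b_{n,n'}$ the degree $mn+n'$. Then $c_i^*$ and $c_j^*$ are homogeneous, so $D$
preserves degrees, and $b_{0,0}$ is an eigenvector of $D$. Hence
$E\cap\cH_k=\mathbb Cb_{0,0}$.

Let $\nu_n$ be the spectral measure of $D^{1/2}b_{n,n}$. As in
(\ref{eq:bidiag}), we have
\[
c_j^{*n}\prod_{l<n}\bigl(c_i^*+q_i^{2l+|k|+1}c_j^{*m}\bigr)b_{0,0}=C_nb_{n,n},
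\]
where $C_n$ has a positive limit. Therefore
\[
C_n^2\,\nu_n=\prod_{l<n}\bigl|1+q_i^{2l+|k|+1}\bar z_1z_2^m\bigr|^2\,\nu_0 .
\]
The Fourier coefficients of $\nu_n$ are $(c_\lambda Dc_\mu^*b_{n,n},b_{n,n})$,
with $\lambda,\mu$ supported on $\{i,j\}$. The operator $c_\lambda Dc_\mu^*$
lies in $\sT^{\otimes3}$. So these numbers tend to the mean of its symbol, which
is $\delta_{\lambda,\mu}$. Thus $\nu_n$ tends weakly to Haar measure, and the
density of $\nu_0$ is a multiple of
$|\vartheta_k^{q_i}(\bar z_1z_2^m)|^{-2}$.

The ratio of its maximum to its minimum is
$(\vartheta_k^{q_i}(1)/\vartheta_k^{q_i}(-1))^2$, which is largest for $k=0$.
The density for a general $\xi\in E$ is a positive combination of these
densities, so its ratio is no larger.
\qed

The number in the lemma is a strictly increasing function of $q_i$. Let $\pi$ be
the representation $\pi_{s_is_js_i,1}$ of $B$. Then $\pi\circ\phi$ has height
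three, and the characters in its closure form
$\alpha_i^\vee(\bT)\alpha_j^\vee(\bT)$. The closure of $[w,t]$ contains
$\alpha_l^\vee(\bT)t$ for every letter $s_l$ of $w$. So $\pi\circ\phi$ lies in
the stratum of $s_is_js_i$ or of $s_js_is_j$. By the lemma,
$p_i\in\{q_i,q_j\}$. In the same way $p_j\in\{q_i,q_j\}$, and
$q_i,q_j\in\{p_i,p_j\}$. Hence $\max(p_i,p_j)=\max(q_i,q_j)$, which means that
$p=q$.

\subsection{Recovering the isomorphism}
We need the quantum Gauss decomposition in the following well-known form.

\begin{lemma}\label{lem:gauss}
For each $x\in\cO$ there is a $\mu\in P_+$ such that $xc_\mu$ is a polynomial in
the elements $c_i$, $a_i$, $a_i'$.
\end{lemma}
\prf
Let $\iota$ be $\Delta$ followed by restriction to the Borel subalgebras
$U^{\leq0}\otimes U^{\geq0}$. It is an algebra homomorphism, and it is injective
because $U_q(\mathfrak g)=U^{\leq0}U^{\geq0}$. Let $e^\nu$ be the character of
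weight $\nu$ of either Borel subalgebra. Then
\[
\iota(c_\lambda)=e^\lambda\otimes e^\lambda,\qquad
\iota(a_i)=a_i\otimes e^{\varpi_i},\qquad
\iota(a_i')=e^{\varpi_i}\otimes a_i' .
\]
Since the Drinfeld pairing is nondegenerate (8.30, \cite{Jan}), the graded duals
of $U^-$ and $U^+$ are generated by their elements of simple root degree. So, if
$\zeta$ has weight $\nu$, the restriction of $C_{\xi,\zeta}$ to $U^{\leq0}$ is
$e^\nu$ times a polynomial in the $a_ie^{-\varpi_i}$. Likewise, the restriction
of $C_{\zeta,\eta}$ to $U^{\geq0}$ is $e^\nu$ times a polynomial in the
$a_i'e^{-\varpi_i}$. Summing over an orthonormal weight basis of vectors $\zeta$
shows that $\iota(C_{\xi,\eta})$ is a polynomial in $\iota(a_i)$, $\iota(a_i')$
and $\iota(c_i)^{\pm1}$. The denominators can be cleared by (\ref{eq:qcomm}).
\qed

\begin{proposition}
Let $\phi$ be an automorphism of $C(K_q)$ that fixes every $v_\lambda$ and every
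class $[s_i,t]$. Then $\phi$ is the identity.
\end{proposition}
\prf
A unitary intertwining $\pi_{s_i,t}\circ\phi$ with $\pi_{s_i,t}$ commutes with
the shift, so it is a scalar. Thus $\pi_{s_i,t}(\phi(x)-x)=0$ for all $x$, $i$
and $t$. If $x$ commutes with $v_{\rho^{(i)}}$, then so does $\phi(x)-x$, and
Lemma~\ref{lem:decay} gives
\[
\|\phi(x)-x\|=\|v_{\rho^{(i)}}^n(\phi(x)-x)\|
=\|(\phi(x)-x)v_{\rho^{(i)}}^n\|\to0 .
\]
By (\ref{eq:qcomm}), this applies to $x=D^{1/2}yD^{-1/2}$ when $y$ is $c_i^*$,
$a_i^*$ or $a_i'^*$. So for these $y$,
\begin{equation}\label{eq:sim}
\phi(y)=YyY^{-1},\qquad\text{where }Y=\phi(D)^{-1/2}D^{1/2}.
\end{equation}

The elements satisfying (\ref{eq:sim}) form a closed algebra. If it contains
$c_\mu^*y$, then it contains $y$, because $c_\mu^*$ is left invertible. By
Lemma~\ref{lem:gauss}, it is all of $C(K_q)$. Since $\phi$ preserves adjoints,
$Y^*Y$ is central. It equals $1$ on $T$, and the closure of every point of the
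spectrum contains a character. So $Y^*Y=1$. This says that $\phi(D)=D$, and
hence $Y=1$.
\qed

This proves that the original isomorphism has the form $\Ad(u)\circ\theta$. The
next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
Let $u\in C(K_q)$ be a unitary such that $\Ad(u)$ maps $C^\infty(K_q)$ onto
itself. Then $u$ is smooth.
\end{proposition}
\prf
Form the wave operators for $\phi=\Ad(u)$, so that $v'=uvu^*$. We first show
that $W_f$ is smooth whenever $f=x|_T$ with $x$ smooth. By
Proposition~\ref{prop:cook} applied to $v'^*xv-x$, the sequence $v'^{*n}xv^n$
converges rapidly to $W_f$. Approximate $v$ and $v'$ by contractions in $\cO_n$,
and $x$ by an element of $\cO_n$. This shows that the distance from
$v'^{*n}xv^n$ to $\cO_{2n^2+n}$ decreases rapidly as well.

Let $g=u|_T$. Since $W_1=u\lim v^{*n}u^*v^n$, the operator
$\pi_{s_i,t}(W_1^*W_1)$ is carried by $U$ to $\Tp(g)\Tp(\bar g)$. The element
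$z=1-W_1^*W_1$ is smooth and vanishes on $T$. On the circle
$\alpha_i^\vee(\bT)t$ we have
$\|(1-P)\bar g\bar\rho^{\,n}\|_2^2\leq\|zv^n\|$. Integrating over $t$ gives
\[
\sum_{\nu:\ \nu_i<-n}|\hat g(\nu)|^2\leq\|zv^n\| ,
\]
and the right side decreases rapidly by Proposition~\ref{prop:cook}. The same
argument for $u^*$ controls the sum over $\nu_i>n$. So the Fourier coefficients
of $g$ decrease rapidly.

Write $\nu=\nu^+-\nu^-$, with $\nu^\pm$ dominant and disjointly supported. Then
$x=\sum_\nu\hat g(\nu)c_{\nu^+}c_{\nu^-}^*$ is smooth, and $x|_T=g$. Therefore
$W_g$ is smooth. But $W_g=\lim v'^{*n}uv^n=u$.
\qed

\end{document}
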